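\documentclass[english]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Universality of mixing shifts of finite type]{A short proof of the
universality of mixing shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hochman says that a free Borel system embeds into any mixing
shift of finite type of larger entropy, once a set which is null for all
invariant probability measures has been removed. We give a short, direct
proof. Each point is labelled with a finite word, in such a way that the labels
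along an orbit determine the point and have average length less than one. The
labels are then written on a single line as nested parentheses. The proof uses
no generator theorem, no Shannon--McMillan--Breiman theorem and no sequence of
approximate embeddings. Krieger's generator theorem is obtained as a special
case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Krieger's generator theorem \cite{Krieger,DGS} embeds an aperiodic ergodic
measure-preserving system into any mixing shift of finite type (SFT) of larger
entropy. In connection with Buzzi's notion of entropy conjugacy, Hochman
\cite{Hochman13} showed that a single Borel injection can do this for all the
invariant measures of a free Borel system at once. He deduced that many
hyperbolic-like systems are classified by entropy, up to periodic points and
null sets. Related questions about partitions and codes serving many measures
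had been studied by Kieffer and Rahe \cite{KiefferRahe} and by \v{S}ujan
\cite{Sujan}.

Hochman's proof starts from Weiss's countable generator theorem and from a
strengthening of Krieger's theorem, in which the embedding has a finitary
inverse and both depend measurably on the measure
\cite[Theorem 5.1]{Hochman13}. That strengthening is presented as folklore, to
be extracted from the proofs of Krieger's theorem. The later extensions by
Hochman \cite{Hochman19} and Burguet \cite{Burguet} use the result of
\cite{Hochman13} as an input. Chandgotia and Meyerovitch \cite{CM} prove a much
more general theorem for $\Z^d$-actions, by a considerably longer argument with
successive approximations.

This note proves Hochman's theorem without any of this machinery. From ergodic
theory we take only the ergodic theorem, the basic properties of entropy and
Abramov's formula.

\subsection{Borel systems and full sets}

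We use the terminology of \cite{Hochman13}. By a \emph{Borel system} $(X,T)$ we
mean a Borel automorphism $T$ of a standard Borel space $X$, which we allow to
be countable or empty. The system is \emph{free} when all its orbits are
infinite; in general, the infinite orbits make up its \emph{free part}. Write
$\E(X)=\E(X,T)$ for the set of ergodic invariant probability measures, $h(\mu)$
for the entropy of $\mu\in\E(X)$, and
\[
h(X)=\sup\{h(\mu):\mu\in\E(X)\},\qquad\sup\emptyset=-\infty .
\]
A Borel set is \emph{full} if it has measure one for every $\mu\in\E(X)$. An
\emph{embedding} is an equivariant Borel injection, and $X$ embeds into $Y$
\emph{on a full set} if some invariant full subset of $X$ embeds into $Y$.
Isomorphism on full sets is defined likewise. By the Lusin--Souslin theorem
\cite[15.1]{Kechris}, Borel injections map Borel sets to Borel sets. So an
embedding carries each ergodic measure to an isomorphic one, and pulls full
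sets back to full sets.

\subsection{Universal systems and slices}

\begin{defn}
A system $Y$ is \emph{$t$-universal} if each free system $X$ with $h(X)<t$
embeds into $Y$ on a full set. It is \emph{strictly $t$-universal} if, in
addition, it is free and $h(\nu)<t$ for all $\nu\in\E(Y)$.
\end{defn}

\begin{defn}
A \emph{$t$-slice} of $Y$ is an invariant Borel set which has measure one for
the ergodic measures of entropy $<t$ and measure zero for the other ergodic
measures. Its free part is called a \emph{free $t$-slice} of $Y$.
\end{defn}

Slices exist by Lemma \ref{lem:entropy-function} below, and any two $t$-slices
agree on a full set.

\subsection{Main results}

The statement we prove is \cite[Theorem 1.5]{Hochman13}.

\begin{thm}[Hochman]\label{thm:main}
Let $Y$ be a mixing SFT.
\begin{enumerate}
\item $Y$ is $h(Y)$-universal.
\item If $t\le h(Y)$, the free $t$-slice of $Y$ is strictly $t$-universal.
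Indeed, every free system whose ergodic measures all have entropy $<t$ embeds
into this slice on a full set.
\end{enumerate}
\end{thm}

\begin{cor}[Hochman]\label{cor:unique}
For each $t>0$ there is exactly one strictly $t$-universal system, up to
isomorphism on full sets.
\end{cor}

The heart of the matter is a version which wastes three symbols.

\begin{prop}\label{prop:full-shift}
Let $q\ge2$ be an integer. A free system $X$ with $h(X)<\log q$ embeds on a
full set into the full shift on $q+3$ symbols.
\end{prop}

To prove it, we view a point as an array with countably many binary rows. Given
the rows before it, the $k$-th row can be described by a block code at a rate
close to its conditional entropy, and these conditional entropies add up to
$h(\mu)$. There are only countably many block codes for each row, so every orbit
can use the first one which is nearly optimal for it. These choices are recorded
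in one binary sequence, whose $k$-th bit is attached to every codeword of the
$k$-th row. Thus the decoder needs no knowledge of the measure. The three extra
symbols are a separator and a pair of brackets, which let us write all the
codewords on one line. Their cost becomes negligible after inducing on a set
with long return times, and this gives Theorem \ref{thm:main}.

Most of the ingredients have a history. Adjoining one set at a time, at the
price of its conditional entropy, is the method behind Rokhlin's countable
generator theorem; see Keane and Serafin \cite{KeaneSerafin}. Labelling points
by words of finite mean length and moving letters along orbits goes back to
Krieger \cite{Krieger}. It was taken up by Seward \cite{Seward} and, with
empirical frequencies in place of a measure, by Hochman
\cite[Section 8]{Hochman19}. Our rule for moving letters is a form of
Meshalkin's bracket matching \cite{Meshalkin}. Writing a description of the
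decoder into the output is the main idea of \cite{Hochman13}, and inducing in
order to pass from a large alphabet to a mixing SFT appears in
\cite{Hochman19}. Our contribution is to arrange these devices, with the choice
of codes described above, so that one construction serves all measures and
never has to be corrected.

\subsection{An open problem}

Like the proof in \cite{Hochman13}, ours discards an invariant set which
carries no invariant probability measure. Such sets are treated, by a much
longer argument, in \cite{Hochman19}.

\begin{problem}
Is there a comparably short proof that the embedding in Proposition
\ref{prop:full-shift} can be defined on all of $X$?
\end{problem}

Sections \ref{sec:sft} and \ref{sec:symbolic} contain what we need about SFTs
and entropy. Section \ref{sec:slices} reduces Theorem \ref{thm:main} and
Corollary \ref{cor:unique} to Theorem \ref{thm:main}(1). That statement and
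Proposition \ref{prop:full-shift} are proved in Section \ref{sec:proof}.

\section{Shifts of finite type}\label{sec:sft}

Up to conjugacy, a mixing SFT $Y$ is the shift on the bi-infinite edge paths of
a finite directed graph with primitive adjacency matrix, and $h(Y)$ is the
logarithm of the spectral radius of this matrix. Fix a vertex and let $L_m$ be
the set of loops of length $m$ based there. By the Perron--Frobenius theorem,
$\frac1m\log|L_m|\to h(Y)$; see \cite{LindMarcus}. The following marker
construction is of a standard kind.

\begin{lem}\label{lem:words}
Let $0\le t<h(Y)$. There are integers $N,q\ge2$ with $\log q>(N+1)t$, and sets
$W_N\subseteq L_N$ and $W_{N+1}\subseteq L_{N+1}$ of $q+3$ words each, such that
every bi-infinite concatenation of words from $W_N\cup W_{N+1}$ lies in $Y$ and
determines the positions at which these words begin.
\end{lem}

\begin{proof}
Let $m$ be a large prime, and let $a\in L_m$ be a loop which is not the
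repetition of a single edge. As $m$ is prime, the $m$ cyclic rotations of $a$
are distinct. The word $aa$ has at most $m$ different subwords of each length.
So, for $m$ large enough, the set $B$ of loops in $L_m$ which are not subwords
of $aa$ satisfies $\log|B|>mt$, and some $d\in L_{m-1}$ is not a subword of
$aa$. Fix $d'\in B$. For $p\ge1$ put $N=(p+3)m-1$, $q=|B|^p-3$, and
\[
W_N=\{aab_1\cdots b_pd:b_i\in B\},\qquad
W_{N+1}=\{aab_1\cdots b_pd':b_i\in B\}.
\]
For large $p$ we have $q\ge2$ and $\log q>(p+3)mt=(N+1)t$.

A concatenation of these words is a path, made of pieces $a,b_i,d,d'$ of length
at most $m$. Suppose $aa$ occurs in it at position $j$. Some piece begins in
$[j,j+m-1]$. This piece is a subword of $aa$, so it is $a$, and it begins at $j$
because the rotations of $a$ are distinct. The next piece also lies inside the
occurrence, so it too is $a$. Hence the words begin exactly where $aa$ occurs.
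\end{proof}

\section{Symbolic representation and averages}\label{sec:symbolic}

Given a Borel system $(X,T)$, fix sets $F_1,F_2,\ldots$ which generate the Borel
$\sigma$-algebra, and therefore separate points. The \emph{$k$-th row} of $x$ is
the sequence $(1_{F_k}(T^ix))_{i\in\Z}$. Let $\cP_k$ be the finite partition
generated by $F_1,\ldots,F_k$, with $\cP_0$ trivial, and let
$\cP_k^n=\bigvee_{i=0}^{n-1}T^{-i}\cP_k$. An atom of $\cP_k^n$ specifies the
first $k$ rows at the positions $0,\ldots,n-1$.

For $\mu\in\E(X)$, recall (see \cite[Chapter 4]{Walters}) that
$h_\mu(T,\cP_k)=\lim_n\frac1nH_\mu(\cP_k^n)=\inf_n\frac1nH_\mu(\cP_k^n)$, and
that these numbers increase to $h(\mu)$. Setting
$h_k(\mu)=h_\mu(T,\cP_k)-h_\mu(T,\cP_{k-1})$, we get
\begin{equation}\label{eq:entropy}
h_k(\mu)=\lim_{n\to\infty}\frac1nH_\mu(\cP_k^n\mid\cP_{k-1}^n),
\qquad\sum_{k\ge1}h_k(\mu)=h(\mu).
\end{equation}

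For a Borel function $g:X\to[0,\infty]$ put
\[
\overline g(x)=\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}g(T^ix).
\]
This function is Borel, and it is invariant if $g$ is finite. By the ergodic
theorem, $\overline g=\int g\,d\mu$ holds $\mu$-a.e.\ for each $\mu\in\E(X)$.

Finally, suppose that every orbit visits a Borel set $M$ with gaps bounded by a
constant, and let $R$ be the first return map to $M$. The ergodic measures of
$(M,R)$ are exactly the normalized restrictions $\mu_M$ of the measures
$\mu\in\E(X,T)$, and Abramov's formula \cite{Abramov} states that
\begin{equation}\label{eq:abramov}
h(R,\mu_M)=h(T,\mu)/\mu(M).
\end{equation}

\section{Embedding and slices}\label{sec:slices}

\subsection{Generalities}

This section is routine. It follows \cite[Section 4.1]{Hochman13} and is
included for completeness.

\begin{lem}\label{lem:entropy-function}
On every Borel system $X$ there is an invariant Borel function $\eta_X$ which
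equals $h(\mu)$ $\mu$-a.e., for each $\mu\in\E(X)$. In particular
$\{\eta_X<t\}$ is a $t$-slice.
\end{lem}

\begin{proof}
Take $\eta_X=\sup_k\inf_n\frac1n\sum_{A\in\cP_k^n}
\bigl(-\overline{1_A}\log\overline{1_A}\,\bigr)$, where $0\log0=0$.
\end{proof}

\begin{lem}\label{lem:gluing}
Let $Y$ be $t$-universal, with free $t$-slice $Y_t$. If $X$ is free and
$h(\mu)<t$ for all $\mu\in\E(X)$, then $X$ embeds into $Y_t$ on a full set.
\end{lem}

\begin{proof}
If $t\le0$, the empty set is full in $X$. Otherwise choose
$0=t_0<t_1<\cdots$ tending to $t$, and put
\[
X^{(n)}=\{t_n\le\eta_X<t_{n+1}\},\qquad
Y^{(n)}=Y_t\cap\{t_n\le\eta_Y<t_{n+1}\}.
\]
Since $h(X^{(n)})\le t_{n+1}<t$, there is an embedding $\varphi_n$ of a full
subset of $X^{(n)}$ into $Y$. It carries each ergodic measure to an isomorphic
one, which must be concentrated on $Y^{(n)}$. So $\varphi_n^{-1}(Y^{(n)})$ is
full in $X^{(n)}$, and we restrict $\varphi_n$ to it. The restricted maps have
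disjoint domains and disjoint images, and their union is the required
embedding.
\end{proof}

\subsection{Some deductions}

Assume Theorem \ref{thm:main}(1) for the moment.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
As $t\le h(Y)$, the system $Y$ is $t$-universal, and Lemma \ref{lem:gluing}
applies. By definition, $Y_t$ is free and its ergodic measures have entropy
$<t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
For existence, take the free $t$-slice of a full shift of entropy at least $t$.
If $X,X'$ are strictly $t$-universal, Lemma \ref{lem:gluing} gives embeddings on
full sets, $\varphi$ of $X$ into $X'$ and $\psi$ of $X'$ into $X$. The sets
$X_0\subseteq X$ and $X_0'\subseteq X'$ on which all alternating compositions of
these maps are defined are invariant and full, and
$\varphi X_0\subseteq X_0'$, $\psi X_0'\subseteq X_0$. Let
$Z=\bigcup_{n\ge0}(\psi\varphi)^n(X_0\setminus\psi X_0')$. The
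Cantor--Bernstein bijection $X_0\to X_0'$, equal to $\varphi$ on $Z$ and to
$\psi^{-1}$ elsewhere, is Borel and equivariant.
\end{proof}

\section{Universality of mixing SFTs}\label{sec:proof}

Throughout this section $(X,T)$ is free. We assume $\E(X)\neq\emptyset$, since
otherwise the empty set is full and there is nothing to prove.

\subsection{Markers}

We start with the well-known Borel form of Alpern's lemma \cite{Alpern};
compare \cite[Section 3]{Hochman19}.

\begin{lem}\label{lem:markers}
For each $n\ge1$ there is a Borel set $M_n\subseteq X$ such that, for every $x$,
the times $i$ with $T^ix\in M_n$ cut $\Z$ into intervals of length $n$ or $n+1$.
\end{lem}

\begin{proof}
Given $x$, some $\cP_k$ separates $x$ from all $T^ix$ with $0<i<n^2$. The atom
$C\in\cP_k^{n^2}$ containing $x$ then satisfies $C\cap T^iC=\emptyset$ for
$0<i<n^2$. So $X$ is covered by countably many Borel sets $C_1,C_2,\ldots$ with
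this property. Put
\[
D_r=C_r\setminus\bigcup_{s<r}\ \bigcup_{|i|<n^2}T^iD_s,\qquad D=\bigcup_rD_r .
\]
The visits of an orbit to $D$ are at least $n^2$ apart, and every time is within
$n^2$ of a visit. A gap between consecutive visits has length $an+b$ with
$0\le b<n\le a$. Cut it into $b$ intervals of length $n+1$ followed by $a-b$ of
length $n$, and let $M_n$ consist of the points at which these intervals begin.
\end{proof}

Fix these sets. Note that $M_n,TM_n,\ldots,T^{n-1}M_n$ are pairwise disjoint.

\subsection{Coding one row}

We turn to Proposition \ref{prop:full-shift}. Assume $h(X)<\log q$, and fix
$\varepsilon>0$ with $h(X)/\log q+\varepsilon<1$. The target alphabet is
\[
\Lambda=\{0,\ldots,q-1\}\cup\{\,\#\,,\ \langle\,,\ \rangle\,\},
\]
and its first $q$ symbols are called \emph{digits}.

A \emph{$k$-code} is a triple $\gamma=(n,j,c)$, where $0\le j<n$ and $c$ assigns
a finite word of digits to each atom of $\cP_k^{n+1}$, in such a way that
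different atoms inside the same atom of $\cP_{k-1}^{n+1}$ receive different
words. We write $c(x)$ for the word assigned to the atom containing $x$. The
\emph{cost} of $\gamma$ is the bounded function
\[
\ell_\gamma(x)=\bigl(k+3+|c(x)|\bigr)\,1_{T^jM_n}(x).
\]
The term $k+3$ will pay for punctuation and one extra bit.

\begin{lem}\label{lem:row}
For every $\mu\in\E(X)$ and $k\ge1$, the infimum of $\int\ell_\gamma\,d\mu$ over
all $k$-codes is at most $h_k(\mu)/\log q$.
\end{lem}

\begin{proof}
Fix $n$. We use the familiar coding by rank (cf.\ \cite{Wyner}). For each
$A'\in\cP_{k-1}^{n+1}$, list the atoms of $\cP_k^{n+1}$ inside $A'$ in order of
non-increasing measure, and let $c$ assign to the $r$-th of them the base $q$
expansion of $r$. If this atom is $A$, then $r\mu(A)\le\mu(A')$. So when
$\mu(A)>0$ its word has length at most $1+\log_q(\mu(A')/\mu(A))$, and
\[
\int|c|\,d\mu\le1+\frac{H_\mu(\cP_k^{n+1}\mid\cP_{k-1}^{n+1})}{\log q}.
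\]
The $n$ sets $T^jM_n$ are disjoint, so for some $j$ the code $\gamma=(n,j,c)$
satisfies
\[
\int\ell_\gamma\,d\mu\le\frac1n\int(k+3+|c|)\,d\mu
\le\frac{k+4}{n}+\frac{H_\mu(\cP_k^{n+1}\mid\cP_{k-1}^{n+1})}{n\log q}.
\]
Let $n\to\infty$ and use \eqref{eq:entropy}.
\end{proof}

\subsection{The choice of codes and the domain}

For each $k$ there are countably many $k$-codes. Enumerate them once and for
all as $\gamma_{k,1},\gamma_{k,2},\ldots$, and write $\ell_{k,s}$ for the cost
of $\gamma_{k,s}$. For $x\in X$:
\begin{itemize}
\item Let $s_k(x)$ be the least $s$ such that
$\overline{\ell_{k,s}}(x)<\inf_{s'}\overline{\ell_{k,s'}}(x)+\varepsilon2^{-k}$.
\item Let $\theta_1(x)\theta_2(x)\cdots$ be the binary sequence
$1^{s_1(x)}\,0\,1^{s_2(x)}\,0\cdots$.
\item Let $\ell(x)=\sum_{k\ge1}\ell_{k,s_k(x)}(x)\in[0,\infty]$.
\end{itemize}
All these functions are Borel, and $s_k$ and $\theta_k$ are invariant.

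Let $\mu\in\E(X)$. For $\mu$-a.e.\ $x$ we have
$\overline{\ell_{k,s}}(x)=\int\ell_{k,s}\,d\mu$ for all $k$ and $s$. So $s_k$ is
a.e.\ constant, and the mean cost of the code it selects is within
$\varepsilon2^{-k}$ of the infimum. By Lemma \ref{lem:row} and
\eqref{eq:entropy},
\[
\int\ell\,d\mu\le\sum_{k\ge1}\Bigl(\frac{h_k(\mu)}{\log q}
+\varepsilon2^{-k}\Bigr)=\frac{h(\mu)}{\log q}+\varepsilon<1 .
\]
Hence the invariant Borel set
\[
X_0=\{x\in X:\overline\ell(T^ix)<1\text{ for all }i\in\Z\}
\]
is full. It will be the domain of the embedding. Note that $\ell$ is finite on
$X_0$.

\subsection{Coding $x$}

Let $x\in X_0$.
\begin{itemize}
\item For $k\ge1$, write $\gamma_{k,s_k(x)}=(n,j,c)$ and define the word
\[
v_k(x)=\begin{cases}
\#^k\,\theta_k(x)\,c(x)&\text{if }x\in T^jM_n,\\
\text{empty}&\text{otherwise.}
\end{cases}
\]
Since $\ell(x)<\infty$, only finitely many of these words are non-empty.
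\item If they are all empty, let $w(x)$ be empty. Otherwise let
\[
w(x)=\langle\,v_1(x)v_2(x)v_3(x)\cdots\rangle .
\]
\end{itemize}
By the definition of cost, $|w(x)|\le\ell(x)$. Put $w_i=w(T^ix)$. As
$x\in X_0$,
\begin{equation}\label{eq:room}
\text{for every $i$ there is $j\ge i$ with }\ |w_i|+\cdots+|w_j|\le j-i+1 .
\end{equation}

We now write these words on one line. The word $w_i$ is begun at position $i$.
If a later word has to begin before $w_i$ is finished, then $w_i$ is
interrupted, and is resumed when the later word is finished. Formally, let
$u^-$ denote the word $u$ with its first letter deleted, $u^-$ being empty if
$u$ is.
\begin{itemize}
\item For $i\le j$ define words $u_{i,j}$ by
\[
u_{i,i}=w_i,\qquad u_{i,j+1}=w_{j+1}\,u_{i,j}^- .
\]
Thus $u_{i,j}$ is the text waiting to be written at time $j$, if we start at
time $i$ and write one letter at each step.
\item Let $y_j$ be the first letter of any non-empty $u_{i,j}$ with $i\le j$,
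and let $y_j=0$ if there is none.
\end{itemize}
This is well defined. If $i'<i$ then $u_{i,i}$ is a prefix of $u_{i',i}$, and
by induction $u_{i,j}$ is a prefix of $u_{i',j}$ for all $j\ge i$. The map
$x\mapsto y$ from $X_0$ to $\Lambda^\Z$ is Borel, and it is equivariant because
the rule does not refer to the origin.

\subsection{Decoding}

We show in three steps that $y$ determines $x$.

\emph{The words $w_i$.} An opening bracket is written at the moment it arrives,
so $y_i=\langle$ if and only if $w_i$ is non-empty. Suppose this is the case.
Up to and including the first $j\ge i$ for which $u_{i,j}^-$ is empty, we have
\[
|u_{i,j}^-|=|w_i|+\cdots+|w_j|-(j-i+1),
\]
so by \eqref{eq:room} such a first $j$ exists. The block $y_i\cdots y_j$ then
consists of the letters of $w_i,\ldots,w_j$. Each word appears in its own
order, and an interrupted word resumes only after the interrupting word has
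ended. Since each non-empty word has brackets at its two ends and nowhere else,
these pairs of brackets are properly nested. Therefore $y_j$ is the bracket
which closes $y_i$, and $w_i$ is what remains of $y_i\cdots y_j$ after the inner
pairs of brackets are deleted together with their contents. For example,
$\langle a\langle c\rangle b\rangle$ yields $\langle ab\rangle$.

\emph{The codes.} A non-empty $v_k$ consists of exactly $k$ symbols $\#$
followed by a non-empty string of digits. So $w_i$ determines $v_k(T^ix)$ for
every $k$. For each $k$ there is an $i$ for which this word is non-empty, and
its first digit is $\theta_k(T^ix)=\theta_k(x)$. We thus obtain the whole
sequence $\theta_1(x)\theta_2(x)\cdots$, and from it all the $s_k(x)$.

\emph{The rows.} Suppose the first $k-1$ rows of $x$ are known, and let
$\gamma_{k,s_k(x)}=(n,j,c)$. Whenever $v_k(T^ix)$ is non-empty, we know both
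$c(T^ix)$ and the atom of $\cP_{k-1}^{n+1}$ containing $T^ix$. By the definition
of a $k$-code, these determine the $k$-th row on $[i,i+n]$. By Lemma
\ref{lem:markers} these intervals cover $\Z$. So by induction we recover all the
rows, and hence $x$.

This proves Proposition \ref{prop:full-shift}.\qed

\subsection{From the full shift to $Y$}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose $h(X)<h(Y)$. Take $N$, $q$, $W_N$ and $W_{N+1}$ from Lemma
\ref{lem:words} with $t=h(X)$, and index each of $W_N$, $W_{N+1}$ by the $q+3$
symbols of $\Lambda$. Let $M=M_N$, let $r:M\to\{N,N+1\}$ be the return time, and
let $R$ be the first return map. The system $(M,R)$ is free. Every
$\mu\in\E(X)$ has $\mu(M)\ge1/(N+1)$, so \eqref{eq:abramov} gives
\[
h(M,R)\le(N+1)h(X)<\log q .
\]
By Proposition \ref{prop:full-shift} there is an embedding
$\psi:M'\to\Lambda^\Z$ of a full $R$-invariant set $M'\subseteq M$. The set
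$X'=\bigcup_{i\in\Z}T^iM'$ is invariant and full in $X$, and $X'\cap M=M'$.

For $x\in X'$ define $\varphi(x)$ as follows. At each $i$ with $T^ix\in M$,
begin the word of $W_{r(T^ix)}$ whose index is $\psi(T^ix)_0$. These words tile
$\Z$, so $\varphi:X'\to Y$ is a well-defined equivariant Borel map. By Lemma
\ref{lem:words}, $\varphi(x)$ determines the visit times
$\cdots<i_{-1}<i_0\le0<i_1<\cdots$ of $x$ to $M$. The index of the word at $i_p$
is $\psi(R^pT^{i_0}x)_0=\psi(T^{i_0}x)_p$. So $\varphi(x)$ determines $i_0$ and
$\psi(T^{i_0}x)$, and therefore $x$.
\end{proof}

\end{document}
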